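\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=30mm,right=30mm,bottom=27mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dl}{\delta}
\newcommand{\al}{\alpha}
\newcommand{\g}{\gamma}
\newcommand{\ld}{\lambda}
\newcommand{\s}{\sigma}
\newcommand{\dt}{\partial_t}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\ind}{\mathbf{1}}
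\newcommand{\noi}{\noindent}

\begin{document}

\title[Small mass limit with a distributional drift]
{Smoluchowski-Kramers approximation for stochastic wave equations with distributional drifts in one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the damped wave equation on the circle with mass $\eps^2$, space-time white noise, and a drift in a H\"older-Besov space $\CC^\g$ of negative regularity. We prove that its solutions converge, as $\eps\to0$, to the solution of the stochastic heat equation with the same drift, however the drift is mollified along the way. For deterministic initial data the result holds for $\g>-1$, and we show that it fails for every $\g<-1$. For a Maxwellian initial velocity it holds for $\g>-\frac32$. This is the full range of the well-posedness theory of Butkovsky and Mytnik for the limit, and it includes the skew stochastic heat equation. For white noise, the approximation was previously known for $\g>0$.
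\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The small mass limit with an irregular drift}
Let $\T=\R/\Z$. For $\eps>0$, we study
\begin{equation}\label{SDW}
\begin{cases}
\eps^2\dt^2u_\eps+\dt u_\eps=\frac12\partial_x^2u_\eps+b(u_\eps)+\xi,\\
(u_\eps,\dt u_\eps)|_{t=0}=(\phi_0,\ \phi_1+\eps^{-1}\sqrt\theta\,\zeta),
\end{cases}
\qquad (t,x)\in[0,T]\times\T.
\end{equation}
Here $\xi$ is a space-time white noise, $\zeta$ is an independent spatial white noise, and $\theta\ge0$ is a fixed initial temperature. The choice $\theta=0$ gives deterministic data. For $\theta=\frac12$, the random part of the velocity has the Maxwellian law of thermal equilibrium. Setting $\eps=0$ gives
\begin{equation}\label{SHE}
\dt u=\tfrac12\partial_x^2u+b(u)+\xi,\qquad u|_{t=0}=\phi_0 .
\end{equation}

The convergence of $u_\eps$ to $u$ is called the Smoluchowski-Kramers approximation. For Lipschitz $b$ it is due to Cerrai and Freidlin \cite{CF}; see \cite{Salins,BL} for multiplicative noise and for rates. The limit equation, however, makes sense for much rougher drifts. Gy\"ongy and Pardoux \cite{GP} treated bounded measurable $b$. Bounebache and Zambotti \cite{BZ} introduced the skew stochastic heat equation, in which $b$ is a Dirac mass. For $b\in\CC^\g=B^\g_{\infty,\infty}(\R)$, Athreya, Butkovsky, L\^e and Mytnik \cite{ABLM} proved strong well-posedness when $\g>-1$ and weak existence when $\g>-\frac32$. Butkovsky and Mytnik \cite{BM} then proved weak uniqueness for $\g>-\frac32$.

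Much less is known about the approximation. Han \cite{Han} obtained it for H\"older coefficients. The strongest result we know is the recent work of Butkovsky, Gasteratos and Salins \cite{BGS}, which gives convergence with an explicit rate in any dimension. It reaches distributional drifts for some colored noises in dimension two and higher, but for \eqref{SDW} it requires $\g>0$. This leaves open whether \eqref{SHE} is a small mass limit for any drift of negative regularity, and in particular for the skew equation.

Let us explain the difficulty informally. The linear part of \eqref{SDW} behaves like the heat equation at spatial frequencies below $\eps^{-1}$ and like the wave equation above; see \cite{Zine}, where this splitting is used for singular equations in two dimensions. The solution is almost $\frac12$-H\"older in space, so the component of $b$ at frequency $N$ probes it at length $N^{-2}$. All components with $N\gg\eps^{-1/2}$ therefore see a wave equation. For that equation, the noise arriving during a short time $\ell$ moves the solution at a point by $O(\ell)$, against $\ell^{1/4}$ for the heat equation. Arguments which condition only in time thus detect far less regularization than the limit enjoys.

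\subsection{Results and outline of the approach}
Throughout the paper, we set
\begin{equation}\label{gstar}
\g_*=\begin{cases}1&\text{if }\theta=0,\\ \frac32&\text{if }\theta>0.\end{cases}
\end{equation}
As usual for a distributional drift, we regularize $b$. We impose no relation between the regularization and the mass. The notion of solution for \eqref{SHE} is recalled in Subsection \ref{SUB:stoch}.

\begin{theorem}\label{THM:main}
Let $T>0$, $\theta\ge0$, $\phi_0\in C(\T)$, $\phi_1\in L^\infty(\T)$, and $b\in\CC^\g$ with $-\g_*<\g<0$. Let $b_\eps\in C_b^\infty(\R)$ be any family which is bounded in $\CC^\g$ and converges to $b$ in the sense of distributions as $\eps\to0$. Let $u_\eps$ solve \eqref{SDW} with drift $b_\eps$. Then $u_\eps$ converges in law in $C([0,T]\times\T)$ to the solution of \eqref{SHE}.

If in addition $\g>-1$, or if $b$ is a finite signed measure, then $u_\eps$ converges in probability in $C([0,T]\times\T)$ to the strong solution of \eqref{SHE} driven by $\xi$.
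\end{theorem}

For deterministic data, the threshold is sharp.

\begin{theorem}\label{THM:sharp}
Let $\theta=0$, $\phi_0=\phi_1=0$ and $\g<-1$. There are $b_\eps\in C_c^\infty(\R)$ with $\|b_\eps\|_{\CC^\g}\to0$ and $t_0>0$ with the following property. For every $t\in(0,t_0]$, the variable $u_\eps(t,0)$ does not converge in law to $u(t,0)$, where $u$ solves \eqref{SHE} with $b=0$.
\end{theorem}

Thus, for $-\frac32<\g<-1$, the validity of the approximation depends on the initial temperature, although $\theta$ does not appear in the limit equation.

The proof of Theorem \ref{THM:main} rests on the following observation. Let $g$ be bounded and oscillate at a hyperbolic frequency. To average out $g(u_\eps(P))$ at a space-time point $P$, it suffices to integrate out the noise in a rectangle with characteristic sides and top vertex $P$. Only the area of this rectangle matters, not its shape. We use a staircase of such rectangles, running from one characteristic to the other, and expand $g(u_\eps(P))$ in finite differences with respect to the drift produced in the cells of the staircase. A term which misses one of the rectangles is, up to a negligible error, a martingale difference in both characteristic directions. A term which touches all of them is as small as the drift produced in their common intersection. The terms of the second kind determine the threshold $-\frac32$.

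Two ingredients of this argument are borrowed. Freezing the drift and conditioning with a lag comes from the stochastic sewing method \cite{Le,Ger,ABLM}. Two-parameter martingales in characteristic coordinates go back to Cairoli and Walsh \cite{CW}. See \cite{BHR,BDMP} for other uses of the two-parameter structure in regularization by noise, for undamped equations in the plane.

\begin{remark}
Theorem \ref{THM:main} also covers the case where the mollification is removed first. Suppose that, for each $\eps$, a process $u_\eps$ is a limit in law of solutions of \eqref{SDW} with smooth drifts $b^j$, bounded in $\CC^\g$ and converging to $b$. Then a diagonal argument shows that $u_\eps$ converges in law to the solution of \eqref{SHE}. We do not prove well-posedness of \eqref{SDW} at fixed mass.
\end{remark}

\begin{remark}
Let $f\in C_c^\infty(\R)$ and $b_\eps(z)=\eps^{-1/2}f(\eps^{-1/2}z)$. After the rescaling \eqref{resc} below, \eqref{SDW} becomes the equation with unit mass and drift $\eps f$ on a circle of length $\sqrt2/\eps$. For $\theta>0$, Theorem \ref{THM:main} identifies its diffusive scaling limit as the skew stochastic heat equation with drift $(\int f)\dl_0$.
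\end{remark}

\begin{remark}
In contrast with \cite{BGS}, we work only in one dimension and obtain no rate. We leave open the endpoint $\g=-1$ for $\theta=0$, and we do not claim that $-\frac32$ is optimal for $\theta>0$.
\end{remark}

Section \ref{SEC2} collects notation and preliminary facts. Section \ref{SEC3} treats the hyperbolic frequencies of the drift. Theorem \ref{THM:main} is proved in Section \ref{SEC4}, and Theorem \ref{THM:sharp} in Section \ref{SEC5}.

\section{Notations and preliminary lemmas}\label{SEC2}

\subsection{Notations}\label{SUB:not}
\mbox{}

\smallskip\noi
{\bf $\bullet$ Constants and parameters.}
We assume $0<\eps\le\frac1{10}$ and write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $2\le p<\infty$. Implicit constants may depend on $p$, $T$, $\theta$, $\g$, $\sup_\eps\|b_\eps\|_{\CC^\g}$ and the parameters chosen below. They never depend on $\eps$ or on stronger norms of $b_\eps$.

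If $\theta>0$, set $\nu=2$ and $\al=\frac58$. If $\theta=0$, set $\nu=1$ and fix $\al\in(\frac12,1+\frac\g2)$. In both cases,
\[
\tfrac12<\al<1,\qquad \nu\ge\g_*,\qquad 4\al-1\ge\g_*,\qquad 2\nu(1-\al)+\g>0 .
\]
Fix an even integer $J$ so large that $\dl=\frac2{J+1}$ satisfies
\begin{equation}\label{par}
\al(2-2\dl)\ge1,\qquad \g+\g_*\ge10\dl,\qquad 2(\nu-2\dl)(1-\al)+\g>0 .
\end{equation}

\smallskip\noi
{\bf $\bullet$ Frequency decomposition.}
For real $N>1$, let $\B_N$ be the set of functions $g:\R\to[-1,1]$ with spectrum in $\{N/4\le|\eta|\le4N\}$. For $\B_1$ we require spectrum in $[-4,4]$. We write $f=\sum_Nf_N$, $N\in\{1,2,4,\dots\}$, for the Littlewood-Paley decomposition and set $S_Nf=\sum_{N'\le N}f_{N'}$. Then $f_N$ is a multiple of an element of $\B_N$, with a coefficient of size $O(N^{-\g}\|f\|_{\CC^\g})$. If $g\in\B_N$, $N>1$, and $Y$ is a centered Gaussian variable, then
\begin{equation}\label{bern}
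\|g^{(j)}\|_{L^\infty}\les_jN^j,\qquad \sup_{z\in\R}|\E\,g(z+Y)|\les e^{-cN^2\E Y^2};
\end{equation}
see \cite[Lemmas 2.1 and 2.4]{BCD}.

\smallskip\noi
{\bf $\bullet$ Green functions.}
The fundamental solution of $\partial_\tau^2+\partial_\tau-\partial_y^2$ on the line is
\begin{equation}\label{green}
\G(\tau,y)=\tfrac12e^{-\tau/2}I_0\big(\tfrac12\sqrt{\tau^2-y^2}\big)\ind_{|y|\le\tau},
\end{equation}
where $I_0$ is the modified Bessel function. We set
\[
G_\eps(t,x)=\frac{\sqrt2}{\eps}\,\G\Big(\frac t{\eps^2},\frac{\sqrt2x}\eps\Big),\qquad G_0(t,x)=\frac{e^{-x^2/2t}}{\sqrt{2\pi t}} .
\]
Functions and noises on $\T$ are extended periodically. We use $*$ for convolution in space, and $G\star f(t)=\int_0^tG(t-r)*f(r)\,dr$. For $b\in C_b^\infty$, the solution of \eqref{SDW} is the unique continuous process satisfying
\begin{equation}\label{mild}
u_\eps=\Phi_\eps+G_\eps\star b(u_\eps),
\end{equation}
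where
\begin{align*}
\Phi_\eps(t)&=(1+\eps^2\dt)G_\eps(t)*\phi_0+\eps^2G_\eps(t)*\phi_1+\Psi_\eps(t),\\
\Psi_\eps(t)&=G_\eps\star\xi(t)+\eps\sqrt\theta\,G_\eps(t)*\zeta .
\end{align*}
Likewise, $\Psi_0=G_0\star\xi$ and $\Phi_0(t)=G_0(t)*\phi_0+\Psi_0(t)$. We denote by $\F_t$, $t\ge0$, the $\s$-field generated by $\zeta$ and by $\xi$ up to time $t$.

\subsection{Preliminary results from stochastic analysis}\label{SUB:stoch}
Let $(\mathcal H_j)$ be a filtration. Suppose that $X_j$ is $\mathcal H_{j+1}$-measurable and $\E[X_j|\mathcal H_{j-1}]=0$. Separating even and odd $j$ and using the inequalities of Burkholder and Minkowski, we get
\begin{equation}\label{BDG}
\Big\|\sum_jX_j\Big\|_p^2\les\sum_j\|X_j\|_p^2 .
\end{equation}

We use the notion of solution of \cite[Definitions 2.3 and 2.4]{ABLM}, in the class called $\mathcal V(5/8)$ in \cite{BM}. Let $u$ be a continuous adapted process on a filtered probability space carrying a white noise $\xi$, and put $v=u-\Phi_0$. We call $u$ a \emph{solution} of \eqref{SHE} if the following two conditions hold.
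\begin{enumerate}
\item[(a)] $G_0\star b^j(u)\to v$ uniformly on $[0,T]\times\T$, in probability, for every sequence $b^j\in C_b^\infty$ which is bounded in $\CC^\g$ and converges to $b$ in $\CC^{\g'}$ for all $\g'<\g$.
\item[(b)] For every $p$, we have $\sup_{t,x}\|u(t,x)\|_p<\infty$ and
\[
\sup_x\big\|v(t,x)-\big(G_0(t-s)*v(s)\big)(x)\big\|_p\les(t-s)^{5/8},\qquad 0\le s<t\le T.
\]
\end{enumerate}

\begin{lemma}\label{LEM:heat}
Let $b\in\CC^\g$ with $\g>-\frac32$, and let $u^N$ solve \eqref{SHE} with drift $S_Nb$.

\noi\textup{(i)} \textup{(\cite[Theorem 2.6]{BM})} All solutions of \eqref{SHE} have the same law, and $u^N$ converges to this law in $C([0,T]\times\T)$.

\noi\textup{(ii)} \textup{(\cite[Theorems 2.6 and 2.10]{ABLM})} If $\g>-1$ or $b$ is a finite signed measure, then $u^N$ converges uniformly, in probability, to a strong solution $\bar u$, and $G_0\star(S_Nb)(\bar u)\to\bar u-\Phi_0$ in the same sense.
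\end{lemma}

\subsection{Linear estimates}
By \eqref{green}, $\G$ is nonnegative and smooth on the closed cone $\{|y|\le\tau\}$, and $\G\sim1$ on bounded subsets of this cone. Moreover, $\int\G(\tau,y)\,dy=1-e^{-\tau}$, and $(1+\partial_\tau)\G(\tau,\cdot)$ is a probability measure.

\begin{lemma}\label{LEM:lin}
\textup{(i)} For any $\tau_0,y_0\in\R$,
\[
\sum_{j\in\Z}\sup\big\{\G(\tau,y):\tau\in[\tau_0,\tau_0+1],\ y\in[y_0+j,y_0+j+1]\big\}\les1 .
\]

\noi\textup{(ii)} If $\eps^2\le\ell\le t$, then $\int_{t-\ell}^t\int G_\eps(t-r,x-y)\,\xi(dr\,dy)$ has variance $\ges\sqrt\ell$.

\noi\textup{(iii)} For $t,t'\in[0,T]$, $x,x'\in\T$, and bounded $f$ on $[0,T]\times\T$,
\begin{align*}
\|\Psi_\eps(t,x)-\Psi_\eps(t',x')\|_2&\les|t-t'|^{1/4}+|x-x'|^{1/2},\\
|G_\eps\star f(t,x)-G_\eps\star f(t',x')|&\les\big(|t-t'|^{1/4}+|x-x'|^{1/2}\big)\|f\|_{L^\infty}.
\end{align*}

\noi\textup{(iv)} As $\eps\to0$, $\Phi_\eps\to\Phi_0$ in probability in $C([0,T]\times\T)$. If $f_\eps\to f$ in $C([0,T]\times\T)$, then $G_\eps\star f_\eps\to G_0\star f$ pointwise.
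\end{lemma}

\begin{proof}
(i) The function $e^{\tau/2}\G$ is nondecreasing in $\tau+y$ and in $\tau-y$. Hence $\G(P_1)\le e^{3/2}\G(P_2+(2,0))$ whenever $P_1$ and $P_2$ lie in the same unit box. Integrate in $P_2$ over the box and sum over $j$.

(ii) The second moment $m(\tau)=\int y^2\G\,dy$ solves $m''+m'=2(1-e^{-\tau})$ with zero data, so $m\le2\tau$. For $\tau\ge\frac12$, a fixed amount of mass therefore lies in $\{|y|\les\sqrt\tau\}$, and $\|\G(\tau)\|_{L^2}^2\ges\tau^{-1/2}$. Since $\G\ge0$, periodization can only increase the $L^2$ norm. The variance is thus at least $\sqrt2\,\eps\int_0^{\ell/\eps^2}\|\G(\tau)\|_{L^2}^2\,d\tau\ges\sqrt\ell$.

(iii) Let $q(t)$ be the Fourier coefficient of $G_\eps(t)$ at $k\in\Z$, and let $\omega^2=2\pi^2k^2$. Then
\[
\eps^2q''+q'+\omega^2q=0,\qquad q(0)=0,\qquad \eps^2q'(0)=1 .
\]
For $k\neq0$, multiplying by $q'$ and by $q$ gives
\[
\eps^2q^2\le\omega^{-2},\qquad \eps^2\int_0^\infty (q')^2=\frac12,\qquad \int_0^\infty q^2=\frac1{2\omega^2}.
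\]
The time Fourier transform of $q\ind_{t>0}$ is $(\omega^2-\eps^2\eta^2+i\eta)^{-1}$, which is bounded by $|\eta|^{-1}$. It follows that the $k$-th mode of $\Psi_\eps$ has variance $O(k^{-2})$, and that its time increments have variance $O(|t-t'|)$. The last bound also holds for $k=0$, where $q=1-e^{-t/\eps^2}$. Summing over $k$ proves the first estimate. The second follows from the case $\theta=0$ of the first, by the Cauchy-Schwarz inequality applied to the periodized kernel.

(iv) We have $|q|\le1$, and solving the equation for $q$ shows that $q(t)\to e^{-\omega^2t}$ for $t>0$. Since $(q+\eps^2q')'=-\omega^2q$, the function $q+\eps^2q'$ converges to $e^{-\omega^2t}$ uniformly on $[0,T]$. This proves the convergence of the deterministic terms for trigonometric polynomials. The general case follows since the kernels are positive with mass at most one. Finally, the uniform $O(k^{-2})$ bound gives $\Psi_\eps(t,x)\to\Psi_0(t,x)$ in $L^2(\Omega)$, and (iii) gives tightness by Kolmogorov's criterion.
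\end{proof}

\section{The hyperbolic frequencies}\label{SEC3}

In this section and in Subsection \ref{SUB:unif}, we write $b=b_\eps$ and $u=u_\eps$.

\subsection{Characteristic coordinates and an a priori bound}
For $P=(\tau,y)$ with $\tau\ge0$, set
\begin{equation}\label{resc}
U(P)=\eps^{-1/2}u\big(\eps^2\tau,\eps y/\sqrt2\big),\qquad B(z)=\eps^{3/2}b(\eps^{1/2}z).
\end{equation}
Then \eqref{mild} becomes
\begin{equation}\label{mildU}
U(P)=U_{\det}(P)+\int\G(P-P')\,\mathcal W(dP')+\int_{\tau'\ge0}\G(P-P')B(U(P'))\,dP'.
\end{equation}
Here $U_{\det}$ is deterministic. The Gaussian noise $\mathcal W$ has period $\sqrt2/\eps$ in $y$. Within one period it is white, with control measure
\[
\mathfrak m=\sqrt2\,\big(\ind_{\tau>0}\,d\tau\,dy+\theta\,\dl_0(d\tau)\,dy\big).
\]

Let $z^\pm(P)=\tau\pm y$. A \emph{null rectangle} is a product of two intervals in the coordinates $(z^+,z^-)$, and $|R|$ denotes its area. We write
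\[
R(P;h,k)=\{P':0\le z^+(P-P')<h,\ 0\le z^-(P-P')<k\},
\]
so that $C(P)=R(P;\infty,\infty)$ is the backward cone of $P$.

For $A\subset\R^2$, let $\E_A$ be the conditional expectation given the noise outside $A$ and its translates by the period. Thus $\E_A$ integrates out the noise in $A$, and $\E_A\E_{A'}=\E_{A\cup A'}$. We say that $X$ \emph{does not depend on $A$} if $\E_AX=X$. A random field $Y$ is \emph{causal} if $Y(P)$ is measurable with respect to the noise in $C(P)$. By Picard iteration, $U$ is causal. Since the period exceeds $14$, distinct translates of a null square of side $3$ are spacelike separated. Periodicity therefore plays no role in the local arguments below.

For a null rectangle $R\subset R(P;1,1)$, define
\[
D(P,R)=\int_{R\cap\{\tau'\ge0\}}\G(P-P')B(U(P'))\,dP' .
\]
Since $B$ is bounded and $\al<1$, the adapted process
\[
\s\mapsto\sup_{0\le\tau(P)\le\s}\ \sup_R|R|^{-\al}|D(P,R)|
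\]
is continuous and vanishes at $\s=0$. Let $\tau_*$ be the minimum of $T/\eps^2$ and the first time at which this process reaches $\eps^{3/4}$. Then $t_*=\eps^2\tau_*$ is an $(\F_t)$-stopping time, and
\begin{equation}\label{apriori}
|D(P,R)|\le\eps^{3/4}|R|^\al\qquad\text{if }\tau(P)\le\tau_* .
\end{equation}
The goal of this section is the following statement.

\begin{proposition}\label{PROP:stop}
For all sufficiently small $\eps$, we have $\PP(t_*<T)\les\eps$.
\end{proposition}

Its proof is given in Subsection \ref{SUB:stop}, after two lemmas.

\subsection{Expansion along a staircase}
By a \emph{unit box} we mean a set $[j,j+1]\times[j',j'+1]$ in the $(\tau,y)$-plane, with $j,j'\in\Z$ and $j\ge0$.

\begin{lemma}\label{LEM:double}
Let $h,k,h',k'\in(0,1]$. Let $Y$ be a causal field with $|Y|\le1$, and let $w$ be a deterministic function supported in a unit box. Suppose that
\[
\E_{R(P;h,k')}Y(P)=\E_{R(P;h',k)}Y(P)=0\qquad\text{whenever }w(P)\ne0 .
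\]
Then $\|\int wY\,dP\|_p\les\sqrt{hk}\,\|w\|_{L^2}$.
\end{lemma}

\begin{proof}
Let $Q$ be a null square of side $3$ which contains $R(P;1,1)$ for all $P$ in the box. Let $\mathcal H^\pm_z$ be generated by the noise outside $Q\cap\{z^\pm>z\}$ and its translates. By causality, $Y(P)$ is measurable with respect to both $\mathcal H^+_{z^+(P)}$ and $\mathcal H^-_{z^-(P)}$. By assumption, it has zero conditional mean given $\mathcal H^+_{z^+(P)-h}$, and also given $\mathcal H^-_{z^-(P)-k}$.

Let $X_{ij}$ be the integral of $wY$ over $R_{ij}=\{ih<z^+\le(i+1)h,\ jk<z^-\le(j+1)k\}$. Apply \eqref{BDG} first in $i$, with the filtration $\mathcal H^+_{ih}$, and then in $j$, with the filtration $\mathcal H^-_{jk}$. This gives
\[
\Big\|\sum_{i,j}X_{ij}\Big\|_p^2\les\sum_i\Big\|\sum_jX_{ij}\Big\|_p^2\les\sum_{i,j}\|X_{ij}\|_p^2\le hk\sum_{i,j}\|w\|_{L^2(R_{ij})}^2 .\qedhere
\]
\end{proof}

The next lemma is the main step of the paper.

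\begin{lemma}\label{LEM:stair}
Let $n>\eps^{-\dl}$ and $g\in\B_n$. There are a bounded causal field $\M$ and a deterministic function $\rho\ge0$ on $\R_+$, with $\int\rho\,d\tau\les n^{-\nu+2\dl}$, such that the following hold.

\noi\textup{(i)} If $P=(\tau,y)$ and $0\le\tau\le\tau_*$, then
\[
|g(U(P))-\M(P)|\les\eps^{3/4}n^{-\g_*+2\dl}+\rho(\tau).
\]

\noi\textup{(ii)} If $w$ is deterministic and supported in a unit box, then $\|\int w\M\,dP\|_p\les n^{-\nu+\dl}\|w\|_{L^2}$.

\noi\textup{(iii)} If $\tau>1$, then $\E[\M(P)|\F_{\eps^2(\tau-1)}]=0$.
\end{lemma}

\begin{proof}
Set $\ld=n^{-\dl}$, so that $\ld^J=n^{-2+\dl}$. For $0\le l\le J$, let
\[
h_l=\ld^{J-l},\qquad k_l=\ld^l,\qquad R_l=R(P;h_l,k_l).
\]
These rectangles have the same area and form a staircase with top vertex $P$.

\medskip\noi
$\bullet$ {\bf Step 1: Choice of the rectangles.}
Let $\tau_0=\ld^J$ if $\theta>0$, and $\tau_0=\ld^{J/2}$ if $\theta=0$. For $\tau<\tau_0$, we set $\M(P)=0$ and $\rho(\tau)=1$. This is admissible because $\tau_0\le n^{-\nu+\dl}$.

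Now let $\tau\ge\tau_0$. If $\theta>0$, set $m=0$. If $\theta=0$, let $m$ be the least nonnegative integer with $\ld^m\le\tau$, so that $m\le J/2$. We use the indices in $\mathcal I=\{m,\dots,J-m\}$, and we claim that
\begin{equation}\label{mass}
\mathfrak m(R_l)\ges\ld^J,\qquad l\in\mathcal I .
\end{equation}
If $\theta=0$, then $h_l,k_l\le\tau$. Hence $R_l$ lies in the upper half-plane and \eqref{mass} is clear. If $\theta>0$, assume by symmetry that $h_l\le k_l$. When $2\tau\ge k_l$, at least half of $R_l$ lies in the upper half-plane. When $2\tau<k_l$, the rectangle meets the line $\{\tau'=0\}$ in a segment of length $\ges\min(h_l,\tau)\ge\ld^J$. This proves \eqref{mass}. Consequently, the Gaussian variable
\[
Y_l=\int_{R_l}\G(P-P')\,\mathcal W(dP')
\]
has variance $\ges n^{-2+\dl}$.

\medskip\noi
$\bullet$ {\bf Step 2: The expansion.}
For a point $P'\in\bigcup_{l\in\mathcal I}R_l$, the set $\{l\in\mathcal I:P'\in R_l\}$ is an interval. Given an interval $I=\{i,\dots,j\}\subset\mathcal I$, let $A_I$ be the set of points for which this interval is $I$. Then $A_I$ is a null rectangle contained in $R_i\cap R_j$, so
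\[
|A_I|\le h_ik_j=\ld^{J-1+\#I}.
\]
Let $d_I$ be $D(P,A_I)$ truncated at the levels $\pm\eps^{3/4}(h_ik_j)^\al$, and put
\[
V=U(P)-\sum_ID(P,A_I).
\]
By \eqref{apriori}, we have $U(P)=V+\sum_Id_I$ when $\tau\le\tau_*$. For every realization of the noise,
\begin{equation}\label{dI}
n|d_I|\le\kappa\,\ld^{\al\#I},\qquad\text{where}\quad\kappa=\eps^{3/4}n\ld^{\al(J-1)}=\eps^{3/4}n^{1-\al(2-2\dl)} .
\end{equation}
By \eqref{par}, $\kappa\le1$.

If $P'\in C(P)\setminus R_l$, then $C(P')$ does not meet $R_l$, so $U(P')$ does not depend on $R_l$. In view of \eqref{mildU}, this has two consequences for each $l\in\mathcal I$:
\begin{equation}\label{indep}
V-Y_l\ \text{ does not depend on }R_l,\qquad d_I\ \text{ does not depend on $R_l$ if }l\notin I.
\end{equation}

For a family $S$ of subintervals of $\mathcal I$, define the iterated difference
\[
\Delta_S=\sum_{S'\subset S}(-1)^{\#(S\setminus S')}g\Big(V+\sum_{I\in S'}d_I\Big).
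\]
The number of families is bounded in terms of $J$, and
\begin{equation}\label{expand}
g(U(P))=\sum_S\Delta_S\qquad\text{if }\tau\le\tau_* .
\end{equation}
Let $c(S)$ be the cardinality of $\bigcup_{I\in S}I$. We have $|\Delta_\emptyset|\le1$. For $S\ne\emptyset$, the mean value theorem, \eqref{bern} and \eqref{dI} give
\begin{equation}\label{size}
|\Delta_S|\les\prod_{I\in S}n|d_I|\le\kappa\,\ld^{\al c(S)} .
\end{equation}

\medskip\noi
$\bullet$ {\bf Step 3: Families which cover $\mathcal I$.}
Here $c(S)=J-2m+1$, and \eqref{size} reads
\[
|\Delta_S|\les\eps^{3/4}n\ld^{2\al(J-m)}.
\]
For $m=0$, this is at most $\eps^{3/4}n^{1-4\al+2\dl}\le\eps^{3/4}n^{-\g_*+2\dl}$, and we set $\rho(\tau)=0$. The case $m\ge1$ occurs only when $\theta=0$ and $\ld^m\le\tau<\ld^{m-1}$. On this layer we set $\rho(\tau)=n\ld^{J-m}$, which controls $\Delta_S$ because $2\al\ge1$. The integral of $\rho$ over the layer is at most $n\ld^{J-1}=n^{-1+2\dl}$, as required.

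\medskip\noi
$\bullet$ {\bf Step 4: The other families.}
Let $i\le j$ be the first and the last index of $\mathcal I$ not covered by $S$. By \eqref{indep}, each term of $\Delta_S$ has the form $g(Y_i+X)$, where $X$ does not depend on $R_i$. The same holds with $j$ in place of $i$. By \eqref{bern} and Step 1,
\[
|\E_{R_i}\Delta_S|+|\E_{R_j}\Delta_S|\les e^{-cn^\dl}\les\eps^{3/4}n^{-2},
\]
where we used $n>\eps^{-\dl}$ in the last step. Define
\[
\M_S(P)=(1-\E_{R_i})(1-\E_{R_j})\Delta_S,\qquad \M=\sum_S\M_S,
\]
the sum running over the families which do not cover $\mathcal I$. Then $|\Delta_S-\M_S|\les\eps^{3/4}n^{-2}$. Together with \eqref{expand} and Step 3, this proves (i).

The field $\M_S$ is causal, and it is annihilated by both $\E_{R_i}$ and $\E_{R_j}$. Since $R_i\subset\{\tau'>\tau-1\}$, we obtain (iii).

It remains to prove (ii). There are at most $J$ values of $m$, so we may assume that $m$ is constant where $w\neq0$. The family $S$ covers all indices below $i$ and above $j$. Hence $c(S)\ge(i-m)+(J-m-j)$. Since $\al\ge\frac12$, \eqref{size} gives
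\[
|\M_S|\les\ld^{(J-2m+i-j)/2}.
\]
We now apply Lemma \ref{LEM:double} with $h=h_i$ and $k=k_j$, for which $\sqrt{hk}=\ld^{(J-i+j)/2}$. The dependence on $i$ and $j$ cancels:
\[
\Big\|\int w\M_S\,dP\Big\|_p\les\ld^{J-m}\|w\|_{L^2}\le n^{-\nu+\dl}\|w\|_{L^2}.\qedhere
\]
\end{proof}

\subsection{Closing the a priori bound}\label{SUB:stop}

\begin{proof}[Proof of Proposition \ref{PROP:stop}]
For dyadic $N$, put $n=\eps^{1/2}N$. The corresponding component $\eps^{3/2}b_N(\eps^{1/2}\cdot)$ of $B$ has size $O(\eta n^{-\g})$, where
\[
\eta=\eps^{(3+\g)/2}\le\eps^{3/4+5\dl}
\]
by \eqref{par}. The components with $n\le\eps^{-\dl}$ therefore contribute $O(\eta\eps^{-2\dl}|R|)$ to $D(P,R)$.

For $n>\eps^{-\dl}$, write the component as $C\eta n^{-\g}g_n$ with $g_n\in\B_n$, and let $\M_n$ be given by Lemma \ref{LEM:stair}. Consider the grid of mesh $n^{-6}$ in the coordinates $z^\pm$. Take all pairs consisting of a grid point $\bar P$, with $0\le\bar\tau\le T\eps^{-2}+1$ and $|\bar y|\le2/\eps$, and a grid rectangle $\bar R\subset R(\bar P;2,2)$. There are $O(\eps^{-3}n^{36})=O(n^{36+3/\dl})$ such pairs. By Lemma \ref{LEM:stair}\,(ii) and Markov's inequality, the bound
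\begin{equation}\label{good}
\Big|\int_{\bar R\cap\{\tau'\ge0\}}\G(\bar P-P')\M_n(P')\,dP'\Big|\le n^{-\nu+2\dl}|\bar R|^{1/2}
\end{equation}
fails for a given pair with probability $O(n^{-\dl p})$. Choose $p$ large and sum over the pairs and over $n$. Then \eqref{good} holds for all $n$ and all pairs, outside an event of probability $O(\eps)$. We work outside this event.

Let $\tau(P)\le\tau_*$, and let $R\subset R(P;1,1)$ be a null rectangle. By periodicity, we may assume $|y|\le1/\eps$. Let $\bar R$ be the largest grid rectangle inside $R$, which may be empty. Let $\bar P$ be the first grid point in the forward cone of $P$. We have
\[
|R\setminus\bar R|\les\min(|R|,n^{-6})\le n^{-3}|R|^{1/2},
\]
and $\G(P-\cdot)=\G(\bar P-\cdot)+O(n^{-6})$ on $\bar R$. Lemma \ref{LEM:stair}\,(i) applies at every point of $\bar R\cap\{\tau'\ge0\}$. The horizontal sections of $R$ have length $O(|R|^{1/2})$, so the integral of $\rho$ over this set is $O(n^{-\nu+2\dl}|R|^{1/2})$. Combining these facts with \eqref{good} and with $|g_n|\le1$, we find
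\begin{align*}
\Big|\int_{R\cap\{\tau'\ge0\}}\G(P-P')g_n(U(P'))\,dP'\Big|
&\les\min\big(|R|,\,n^{-\nu+2\dl}|R|^{1/2}\big)+n^{-\g_*+2\dl}|R|\\
&\les\big(n^{-2(\nu-2\dl)(1-\al)}+n^{-\g_*+2\dl}\big)|R|^\al .
\end{align*}
By \eqref{par}, the right-hand side is summable over $n$ after multiplication by $n^{-\g}$. Hence
\[
|D(P,R)|\les\eta\eps^{-2\dl}|R|^\al\le\eps^{3\dl}\eps^{3/4}|R|^\al\qquad\text{for }\tau(P)\le\tau_* .
\]
For small $\eps$, this improves \eqref{apriori} by a factor of two. By continuity, $\tau_*=T/\eps^2$.
\end{proof}

\section{Convergence of the dynamics}\label{SEC4}

\subsection{Uniform bounds}\label{SUB:unif}
For a bounded function $f$, $t\in[0,T]$ and $-1\le s\le t-\eps^2$, define
\[
Z_f(s,t,x)=\int_s^t\!\int G_\eps(t-r,x-y)\,\ind_{[0,t_*]}(r)f(u(r,y))\,dy\,dr .
\]
We abbreviate $Z_f(t,x)=Z_f(-1,t,x)$, so that $u=\Phi_\eps+Z_b$ on $[0,t_*]$. Since $b$ is bounded, the quantity
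\[
K_p=\sup_{s,t,x}\,(t-s)^{-5/8}\|Z_b(s,t,x)\|_p
\]
is finite.

\begin{proposition}\label{PROP:unif}
For every $p$, we have $K_p\les1$. Moreover, for dyadic $N$ and $g\in\B_N$,
\begin{equation}\label{supZ}
\Big\|\sup_{t,x}|Z_g(t,x)|\Big\|_p\les N^{-\g_*+6\dl}.
\end{equation}
\end{proposition}

We first estimate the parabolic and the hyperbolic frequencies separately.

\begin{lemma}\label{LEM:para}
Let $1\le N\le\eps^{-1/2-\dl}$ be dyadic and $g\in\B_N$. Let $I\subset[0,T]$ be an interval, and let $w$ be deterministic with $\int|w(r,y)|\,dy\le1$ for $r\in I$. Then
\[
\Big\|\int_I\int w(r,y)\ind_{r\le t_*}\,g(u(r,y))\,dy\,dr\Big\|_p\les(1+K_p)N^{-3/2+5\dl}|I|^{5/8}.
\]
\end{lemma}

\begin{proof}
The case $N=1$ is trivial. Otherwise, let $\ell=N^{-4+8\dl}$, so that $\eps^2\le\ell\le1$ and $\ell^{3/8}=N^{-3/2+3\dl}$. If $|I|\le\ell$, it suffices to use $|g|\le1$. Assume $|I|>\ell$. Then errors of size $(\ell|I|)^{1/2}\le\ell^{3/8}|I|^{5/8}$ are acceptable, and so are errors of size $\ell$. In particular, we may discard the times $r\le\ell$.

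For $r>\ell$, set
\[
\tilde u(r)=u(r)-\int_{r-\ell}^rG_\eps(r-r')*b(u(r'))\,dr' .
\]
On $\{r\le t_*\}$, we have $u(r,y)-\tilde u(r,y)=Z_b(r-\ell,r,y)$. Replacing $u$ by $\tilde u$ therefore costs $O(NK_p\ell^{5/8}|I|)=O(K_pN^{-3/2+5\dl}|I|)$ in $L^p(\Omega)$. Next, replacing $\ind_{r\le t_*}$ by the $\F_{r-\ell}$-measurable variable $\ind_{r-\ell\le t_*}$ costs at most $\ell$.

The variable $\tilde u(r,y)$ is the sum of an $\F_{r-\ell}$-measurable variable and a Gaussian variable independent of $\F_{r-\ell}$. The latter has variance $\ges\sqrt\ell$ by Lemma \ref{LEM:lin}\,(ii). By \eqref{bern}, the conditional mean of $\ind_{r-\ell\le t_*}g(\tilde u(r,y))$ given $\F_{r-\ell}$ is $O(e^{-cN^{4\dl}})$. We subtract this mean, cut $I$ into intervals of length $\ell$, and apply \eqref{BDG}. The resulting bound is $O((\ell|I|)^{1/2})$.
\end{proof}

\begin{lemma}\label{LEM:hyp}
Let $N>\eps^{-1/2-\dl}$ and $g\in\B_N$. Then $\|Z_g(s,t,x)\|_p\les N^{-\g_*+2\dl}(t-s)^{5/8}$.
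\end{lemma}

\begin{proof}
We may assume $p>2$. Put $n=\eps^{1/2}N>\eps^{-\dl}$, and apply Lemma \ref{LEM:stair} to $g(\eps^{1/2}\cdot)\in\B_n$. Let $P=(\tau,y)$ be the rescaled point corresponding to $(t,x)$. Set $\s_0=\max(s,0)/\eps^2$ and $L=(t-s)/\eps^2\ge1$. For $\s\in[\s_0,\tau]$, let
\[
F(\s)=\int_{\s_0\le\tau'\le\s}\G(P-P')\M(P')\,dP' .
\]
By Lemma \ref{LEM:stair}\,(i) and $\int\G\,dy\le1$,
\begin{equation}\label{Zsplit}
|Z_g(s,t,x)|\les\eps^2\Big(\sup_\s|F(\s)|+n^{-\nu+2\dl}+\eps^{3/4}n^{-\g_*+2\dl}L\Big).
\end{equation}

We claim that
\begin{equation}\label{Finc}
\|F(\s)-F(\s')\|_p\les n^{-\nu+\dl}|\s-\s'|^{1/2}.
\end{equation}
Suppose first that $\s,\s'\in[j,j+1]$ for an integer $j$. We apply Lemma \ref{LEM:stair}\,(ii) on each unit box of this row and sum using Lemma \ref{LEM:lin}\,(i). This gives \eqref{Finc}. For $j\ge1$, such an increment is $\F_{\eps^2(j+1)}$-measurable and has zero mean given $\F_{\eps^2(j-1)}$, by Lemma \ref{LEM:stair}\,(iii). The general case of \eqref{Finc} then follows from \eqref{BDG}, the row $j=0$ being estimated separately.

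By Kolmogorov's criterion, \eqref{Finc} implies $\|\sup_\s|F(\s)|\|_p\les n^{-\nu+\dl}L^{1/2}$. Since $t-s\ge\eps^2$, we have
\[
\eps^2\le\eps^2L^{1/2}\le\eps^{3/4}(t-s)^{5/8},\qquad \eps^2L\les(t-s)^{5/8}.
\]
As $\nu\ge\g_*$, \eqref{Zsplit} yields
\[
\|Z_g(s,t,x)\|_p\les\eps^{3/4}n^{-\g_*+2\dl}(t-s)^{5/8}=\eps^{3/4-\g_*/2+\dl}N^{-\g_*+2\dl}(t-s)^{5/8}.
\]
The power of $\eps$ is positive because $\g_*\le\frac32$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PROP:unif}]
Lemma \ref{LEM:para}, with $w(r,y)=G_\eps(t-r,x-y)$, and Lemma \ref{LEM:hyp} show that for all dyadic $N$ and $g\in\B_N$,
\begin{equation}\label{ZN}
\|Z_g(s,t,x)\|_p\les(1+K_p)N^{-\g_*+5\dl}(t-s)^{5/8}.
\end{equation}
We use \eqref{ZN} for the components $b_N$ with $N>N_1$, and the trivial bound for the others. By \eqref{par},
\[
K_p\le CN_1^{3/2}+CN_1^{-5\dl}(1+K_p).
\]
Choosing $N_1$ to be a large constant gives $K_p\les1$.

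By Lemma \ref{LEM:lin}\,(iii), $\sup|Z_g|$ exceeds the maximum of $|Z_g|$ over a grid of mesh $N^{-8}$ by at most $O(N^{-2})$. The grid has $O(N^{16})$ points, so \eqref{ZN} gives
\[
\big\|\sup|Z_g|\big\|_p\les N^{16/p}N^{-\g_*+5\dl}+N^{-2}.
\]
This proves \eqref{supZ} for $p\ge16/\dl$, and hence for all $p$.
\end{proof}

\subsection{Identification of the limit}

\begin{proof}[Proof of Theorem \ref{THM:main}]
We restore the subscript $\eps$.

\medskip\noi
$\bullet$ {\bf Step 1: Tightness.}
By \eqref{supZ} and \eqref{par},
\begin{equation}\label{tail}
\Big\|\sup_{t,x}|Z_{b_\eps}-Z_{S_Nb_\eps}|\Big\|_p\les N^{-4\dl},
\end{equation}
uniformly in $\eps$. For fixed $N$, the functions $Z_{S_Nb_\eps}$ lie in a deterministic compact subset of $C([0,T]\times\T)$, by Lemma \ref{LEM:lin}\,(iii). Hence the family $Z_{b_\eps}$ is tight. On the event $\{t_*=T\}$, we have $u_\eps=\Phi_\eps+Z_{b_\eps}$. By Proposition \ref{PROP:stop} and Lemma \ref{LEM:lin}\,(iv), $u_\eps$ is tight as $\eps\to0$.

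\medskip\noi
$\bullet$ {\bf Step 2: Limit points are solutions.}
Take a sequence $\eps\to0$ along which $(u_\eps,\Phi_\eps,\xi,\ind_{t_*=T})$ converges in law. By Skorokhod's theorem, we may assume that it converges almost surely, to $(u,\Phi_0,\xi,1)$. Before the limit, the noise after time $t$ is independent of $(u_\eps,\xi)$ up to time $t$. This property passes to the limit. Thus $\xi$ is a white noise for the filtration generated by $(u,\xi)$.

Put $v=u-\Phi_0$. For fixed $N$, the functions $S_Nb_\eps$ are uniformly Lipschitz and converge locally uniformly to $S_Nb$. Hence $(S_Nb_\eps)(u_\eps)\to(S_Nb)(u)$ uniformly. By Lemma \ref{LEM:lin}\,(iv), \eqref{tail} and Fatou's lemma,
\begin{equation}\label{lim1}
\Big\|\sup_{t,x}|v-G_0\star(S_Nb)(u)|\Big\|_p\les N^{-4\dl}.
\end{equation}
In the same way, \eqref{supZ} gives $\|\sup|G_0\star g(u)|\|_p\les N^{-\g_*+6\dl}$ for $g\in\B_N$. Summing over $N$, we obtain
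\begin{equation}\label{lim2}
\Big\|\sup_{t,x}|G_0\star f(u)|\Big\|_p\les\|f\|_{\CC^{\g-\dl}},\qquad f\in C_b^\infty .
\end{equation}
Let $b^j$ be as in condition (a) of Subsection \ref{SUB:stoch}. Apply \eqref{lim2} to $f=b^j-S_Nb$, use \eqref{lim1}, and let $N\to\infty$. We find
\[
\big\|\sup|v-G_0\star b^j(u)|\big\|_p\les\|b^j-b\|_{\CC^{\g-\dl}}\longrightarrow0 .
\]
This proves (a).

Each fixed $N$ is eventually covered by Lemma \ref{LEM:para}. We apply that lemma with $w(r,y)=G_0(t-r,x-y)$ and $I=[s,t]$, and let $\eps\to0$. Since $K_p\les1$,
\[
\Big\|\int_s^t\big(G_0(t-r)*b_N(u(r))\big)(x)\,dr\Big\|_p\les N^{-\g-3/2+5\dl}(t-s)^{5/8}\le N^{-5\dl}(t-s)^{5/8}.
\]
By \eqref{lim1}, the sum of these integrals over $N$ is $v(t,x)-(G_0(t-s)*v(s))(x)$. This proves (b). Thus $u$ is a solution of \eqref{SHE}, and Lemma \ref{LEM:heat}\,(i) determines its law. The first assertion of the theorem follows.

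\medskip\noi
$\bullet$ {\bf Step 3: Convergence in probability.}
Suppose that $\g>-1$ or that $b$ is a finite signed measure. Let $\bar u$ be the strong solution of Lemma \ref{LEM:heat}\,(ii). By Lemma \ref{LEM:heat}\,(i), it has the same law as any limit point $u$. By \eqref{lim1} and Lemma \ref{LEM:heat}\,(ii), the identity
\[
\Phi_0=u-\lim_{N\to\infty}G_0\star(S_Nb)(u)
\]
holds, with the limit taken in probability, for both $u$ and $\bar u$ on their respective probability spaces. Hence $(u,\Phi_0)$ and $(\bar u,\Phi_0)$ have the same law.

The process $\Phi_0$ determines $\xi$, so $\bar u=H(\Phi_0)$ for a Borel map $H$. We have therefore shown that, on the original probability space, $(u_\eps,\Phi_0)$ converges in law to $(H(\Phi_0),\Phi_0)$. For any continuous map $H'$, it follows that
\[
\E\big[1\wedge\|u_\eps-H'(\Phi_0)\|_{L^\infty}\big]\longrightarrow\E\big[1\wedge\|H(\Phi_0)-H'(\Phi_0)\|_{L^\infty}\big].
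\]
Approximating $H(\Phi_0)$ in probability by such $H'(\Phi_0)$, we conclude that $u_\eps\to\bar u$ in probability.
\end{proof}

\section{Failure of the approximation below regularity \texorpdfstring{$-1$}{-1}}\label{SEC5}

The counterexample is a tall and narrow potential barrier. A string which starts at rest on its slope gains a large momentum before the noise has time to roughen it.

\begin{proof}[Proof of Theorem \ref{THM:sharp}]
We may assume $-2<\g<-1$. Choose $\psi\in C_c^\infty(\R)$ with
\[
|\psi|\le1,\qquad \psi=1\text{ on }[-1,1],\qquad \psi\ge0\text{ on }[-2,\infty),\qquad \int\psi=0 .
\]
Fix $M>2/(-\g-1)$, and set
\[
a=\eps^M,\qquad b_\eps(z)=\eps^{-2}a^{-1}\psi(z/a).
\]
We have $\psi=\chi'$ with $\chi\in C_c^\infty$. Let $1/r=-\g-1$. The embedding $L^r\subset\CC^{\g+1}$ gives
\[
\|b_\eps\|_{\CC^\g}\les\eps^{-2}\|\chi(\cdot/a)\|_{L^r}\les\eps^{-2}a^{-\g-1}\longrightarrow0 .
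\]

\medskip\noi
$\bullet$ {\bf Step 1: Bounds on the noise.}
Write $\tau=t/\eps^2$, and let $\widetilde\Psi(P)=\int\G(P-P')\,\mathcal W(dP')$ be the rescaling \eqref{resc} of $\Psi_\eps$. It vanishes at $\tau=0$. On a box $[0,\s]\times[y_0,y_0+\s]$ with $\s\le1$, formula \eqref{green} gives
\[
\E|\widetilde\Psi(P)-\widetilde\Psi(P')|^2\les\s|P-P'| .
\]
By Kolmogorov's criterion, the supremum of $|\widetilde\Psi|$ over this box has $L^p(\Omega)$ norm $O(\s)$. To cover one period for every dyadic $\s\in[a,1]$, we need $O(\eps^{-1}a^{-1})$ boxes in total. Markov's inequality with $p$ large then shows that, with probability tending to one,
\begin{equation}\label{noise1}
|\Psi_\eps(t,x)|\le\eps^{1/4}\max(\tau,a),\qquad 0\le t\le\eps^2,\ x\in\T .
\end{equation}
By Lemma \ref{LEM:lin}\,(iii), there is also $t_0\in(0,T]$, independent of $\eps$, such that
\begin{equation}\label{noise2}
|\Psi_\eps|\le\tfrac18\qquad\text{on }[0,t_0]\times\T
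\end{equation}
with probability at least $\frac34$. For small $\eps$, both bounds hold on an event of probability at least $\frac12$. We work on this event and assume $\eps^{1/4}\le\frac18$.

\medskip\noi
$\bullet$ {\bf Step 2: The initial kick.}
Let $v=u_\eps-\Psi_\eps=G_\eps\star b_\eps(u_\eps)$. For $\tau\le a$,
\[
|v|\le a^{-1}\int_0^\tau(1-e^{-\s})\,d\s\le\frac a2 .
\]
By \eqref{noise1}, $|u_\eps|\le a$ for these times, and hence $b_\eps(u_\eps)=\eps^{-2}a^{-1}$.

Now let $\tau\ge a$, and suppose that $u_\eps\ge-2a$ up to time $t$. Then the drift has been nonnegative so far. Since $G_\eps\ge0$ and $1-e^{-\s}\ge\frac12\min(\s,1)$,
\[
v(t,x)\ge a^{-1}\int_0^a\big(1-e^{-(\tau-\s)}\big)\,d\s\ge\tfrac14\min(\tau,1).
\]
If $t\le t_0$, then \eqref{noise1} and \eqref{noise2} give $u_\eps(t,x)\ge\frac18\min(\tau,1)>0$. By continuity, $u_\eps$ does not reach $-2a$ before time $t_0$. We conclude that
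\[
\PP\big(u_\eps\ge\tfrac18\text{ on }[\eps^2,t_0]\times\T\big)\ge\tfrac12
\]
for all small $\eps$.

On the other hand, for $b=0$ and $t>0$, the variable $u(t,0)=\Psi_0(t,0)$ is a centered Gaussian, so $\PP(u(t,0)\ge\frac18)<\frac12$. By the portmanteau theorem, $u_\eps(t,0)$ does not converge in law to $u(t,0)$ for any $t\in(0,t_0]$.
\end{proof}

\end{document}
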